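\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bg}{\bar g}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Area of a convex boundary]{Wang's boundary area conjecture near the hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

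\begin{abstract}
X. Wang conjectured that the convex boundary of a compact $n$-manifold with $\Ric\ge n-1$ has area at most that of the unit sphere. We prove the conjecture, including its equality case, in every dimension $n\ge3$ for all metrics that are $C^{2,\alpha}$-close to the round hemisphere. First we establish a weighted integral inequality for the scalar curvature of the boundary. Then we apply it to obtain a quantitative area bound, and to show that the first eigenvalue of the boundary can fall below $n-1$ by at most a multiple of the area deficit. The conjecture for general metrics remains open.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this paper, we study how large a convex boundary can be when the Ricci curvature of the interior has a positive lower bound. On a surface with curvature at least $1$, a convex boundary curve has length at most $2\pi$. This goes back to Toponogov \cite{Toponogov} (see also \cite{HangWang}). The following extension was proposed in \cite[Conjecture 3]{Wang}.

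\begin{conj}[Wang]\label{conj}
Let $(\Omega,g)$ be a compact, connected, $n$-dimensional Riemannian manifold with boundary $\Sigma$. If $\Ric\ge(n-1)g$ and the second fundamental form $\II$ of $\Sigma$ is nonnegative, then
\[
|\Sigma|\le|\mS^{n-1}|,
\]
and equality holds only for the round hemisphere.
\end{conj}

Here $\II(v,w)=\la\nabla_v\nu,w\ra$, where $\nu$ is the outward unit normal. We write $H$ for the trace of $\II$.

Wang \cite{Wang} verified the conjecture when the sectional curvature is at least $1$, and obtained the bound $8\pi$ in place of $4\pi$ when $n=3$. For Alexandrov spaces of curvature at least $1$, the inequality is a theorem of Petrunin \cite{Petrunin}; see \cite{DengKapovitch} for further results. Under a lower Ricci bound, non-sharp estimates of the boundary area follow from \cite{BNS}. If $\Sigma$ is assumed to be isometric to $\mS^{n-1}$, the rigidity statement is due to Hang and Wang \cite{HangWang}.

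Two closely related conjectures have been disproved by deforming the hemisphere. Brendle, Marques and Neves \cite{BMN} disproved Min-Oo's conjecture on scalar curvature in this way. Recently Li and Zhao \cite{LiZhao}, building on work of Zhu \cite{Zhu}, disproved the estimate $\lambda_1(\Sigma)\ge n-1$, which was conjectured in \cite{Wang} under the same assumptions as Conjecture \ref{conj}. Their metrics converge smoothly to the round one. Our main result shows that the area bound survives all such deformations.

Let $\bg$ be the round metric on $\mS^n_+=\{x\in\mS^n \mid x_{n+1}\ge0\}$, let $\Sigma=\partial\mS^n_+$, and let $z=x_{n+1}$. Throughout, $n\ge3$ and $\alpha\in(0,1)$ are fixed, and H\"older norms are taken with respect to $\bg$.

\begin{thm}\label{thm-main}
There is a constant $\e=\e(n,\alpha)>0$ with the following property. Let $g$ be a smooth metric on $\mS^n_+$ such that
\begin{itemize}
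\item $\|g-\bg\|_{C^{2,\alpha}}\le\e$
\item $\Ric\ge(n-1)g$
\item $\II\ge0$ on $\Sigma$.
\end{itemize}
Then $|\Sigma|_g\le|\mS^{n-1}|$. Moreover, equality holds if and only if $(\mS^n_+,g)$ is isometric to the round hemisphere.
\end{thm}

\begin{remark}
Theorem \ref{thm-main} is local, and we do not prove Conjecture \ref{conj} in full. The constant $\e$ is not computed. No assumption is made on the induced metric, beyond what follows from the closeness of $g$ to $\bg$. To our knowledge, the sharp bound under a Ricci assumption alone was not known in any neighborhood of $\bg$, even for $n=3$.
\end{remark}

\begin{remark}
The theorem does not follow from a first variation. Moving the boundary of the round hemisphere leaves the area unchanged to first order, and the second variation is indefinite. It is degenerate even among convex domains, because the boundary of every spherical lune has area exactly $|\mS^{n-1}|$.
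\end{remark}

Combined with Wang's result, Theorem \ref{thm-main} gives the conjecture near every metric of sectional curvature at least $1$.

\begin{cor}\label{cor-open}
Let $(\Omega,g_0)$ be a smooth, compact, connected $n$-manifold with sectional curvature at least $1$ and nonempty convex boundary. Then Conjecture \ref{conj} holds for all smooth metrics in some $C^{2,\alpha}$-neighborhood of $g_0$.
\end{cor}

The inequality in Theorem \ref{thm-main} comes from a quantitative estimate, in which convexity is relaxed to $2$-convexity. We denote the scalar curvature of $g$ by $R$, the induced metric on $\Sigma$ by $\gamma$, and the round metric on $\Sigma$ by $\gamma_0$.

\begin{thm}\label{thm-quant}
There is a constant $\e=\e(n,\alpha)>0$ with the following property. Let $g$ be a smooth metric on $\mS^n_+$ such that
\begin{equation}\label{eq-hyp}
\|g-\bg\|_{C^{2,\alpha}}\le\e,\qquad \Ric\ge(n-1)g,\qquad H\ge|\II| \ \text{ on }\Sigma .
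\end{equation}
Then there is a $C^{3,\alpha}$ diffeomorphism $\Phi$ of $\Sigma$ such that
\begin{equation}\label{eq-quant}
\begin{split}
|\mS^{n-1}|-|\Sigma|_g\ \ge\ &\frac14\int_{\mS^n_+}z\,\big[R-n(n-1)\big]\,dV
+\frac1{4(n-2)}\int_\Sigma\big(H^2-|\II|^2\big)\,d\sigma\\
&+\frac1{16(n-2)}\,\|\Phi_*\gamma-\gamma_0\|^2_{W^{1,2}(\Sigma,\gamma_0)} .
\end{split}
\end{equation}
\end{thm}

\begin{remark}
The condition $H\ge|\II|$ holds whenever $\II\ge0$. It cannot be weakened to $H>0$, even for metrics of constant curvature. (See Proposition \ref{prop-example}.)
\end{remark}

Next, we give a substitute for the eigenvalue conjecture that was disproved in \cite{LiZhao}. Let $\lambda_1(\Sigma)$ be the first nonzero eigenvalue of the Laplacian of $\gamma$.

\begin{thm}\label{thm-eigen}
There are positive constants $\e$ and $C$, depending only on $n$ and $\alpha$, such that every smooth metric with \eqref{eq-hyp} satisfies
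\begin{equation}\label{eq-eigen}
\lambda_1(\Sigma)\ge n-1-C\big(|\mS^{n-1}|-|\Sigma|_g\big).
\end{equation}
\end{thm}

\begin{remark}
The metrics $g_t$ in \cite{LiZhao} satisfy $g_t=\bg+O(t)$ and $\lambda_1(\Sigma)\le n-1-ct$ with $c>0$. Hence the area deficit in \eqref{eq-eigen} cannot be replaced by a higher power of it.
\end{remark}

The paper has three more sections. In Section \ref{sec-weighted}, we prove an inequality for the scalar curvature of $\Sigma$, tested against any weight close to $1$. In Section \ref{sec-area}, we choose a weight adapted to $\gamma$ and prove Theorems \ref{thm-main} and \ref{thm-quant} and Corollary \ref{cor-open}. In Section \ref{sec-eigen}, we prove Theorem \ref{thm-eigen} and discuss mean convex boundaries. The letter $C$ stands for positive constants depending only on $n$ and $\alpha$, and we put $m=n-1$.

\section{A weighted inequality on the boundary}\label{sec-weighted}

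Let $R_\gamma$ be the scalar curvature of $\gamma$, and set
\[
S=\Ric-mg,\qquad \cR=R_\gamma-m(m-1).
\]
Thus $\tr S=R-n(n-1)$, and the Gauss equation reads
\begin{equation}\label{eq-Gauss}
\cR=\tr S-2S(\nu,\nu)+H^2-|\II|^2 .
\end{equation}
The term $\tr S-2S(\nu,\nu)$ has no sign when $S\ge0$. In this section we show that its weighted integrals do.

\begin{thm}\label{thm-weighted}
There is a constant $\delta=\delta(n,\alpha)\in(0,\frac12)$ with the following property. Suppose $g$ satisfies \eqref{eq-hyp} with $\e\le\delta$. Then
\begin{equation}\label{eq-weighted}
\int_\Sigma\varphi\,\cR\,d\sigma\ \ge\ \frac{n-2}2\int_{\mS^n_+}z\,\tr S\,dV+\frac12\int_\Sigma\big(H^2-|\II|^2\big)\,d\sigma
\end{equation}
for every function $\varphi$ on $\Sigma$ with $\|\varphi-1\|_{C^{2,\alpha}}\le\delta$.
\end{thm}

\begin{proof}
We start from the integrated Bianchi identity, as in Schoen's Pohozaev formula \cite{Schoen}. The tensor $E=S-\frac12(\tr S)g$ differs from the Einstein tensor by a constant multiple of $g$, so it is divergence free. For a $C^1$ vector field $X$, define
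\[
T_X=(\Div X)\,g-\mathcal L_Xg .
\]
Then $\Div\big(E(X,\cdot)\big)=-\frac12\la S,T_X\ra$. If $X=\varphi\nu$ along $\Sigma$, the divergence theorem and \eqref{eq-Gauss} give
\begin{equation}\label{eq-Pohozaev}
\int_\Sigma\varphi\,\cR\,d\sigma=\int_{\mS^n_+}\la S,T_X\ra\,dV+\int_\Sigma\varphi\big(H^2-|\II|^2\big)\,d\sigma .
\end{equation}
Since $S\ge0$ and $\varphi\ge\frac12$, it is enough to find such an $X$ with
\begin{equation}\label{eq-goal}
T_X\ge\frac{n-2}2\,z\,g .
\end{equation}

Bars will refer to the round metric. The field $\bar X=-\bn z$ satisfies $\bn\bar X=z\,\mathrm{Id}$, and $\bar X=\bar\nu$ on $\Sigma$. Its tensor with respect to $\bg$ is therefore $(n-2)z\,\bg$. This vanishes on $\Sigma$, so a general small perturbation of $\bar X$ does not satisfy \eqref{eq-goal}. We correct for this by prescribing the full $1$-jet of $X$ along the boundary:
\begin{equation}\label{eq-jet}
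X=\varphi\,\nu,\qquad \nabla_\nu X=\varphi H\nu-\nabla^\Sigma\varphi\qquad\text{on }\Sigma .
\end{equation}

We first check that \eqref{eq-jet} can be achieved with
\begin{equation}\label{eq-close}
\|X-\bar X\|_{C^{2,\alpha}}\le C\delta .
\end{equation}
The quantities $\nu-\bar\nu$ and $\varphi-1$ are $O(\delta)$ in $C^{2,\alpha}$. The quantities $\nabla-\bn$, $H$ and $\nabla^\Sigma\varphi$ are $O(\delta)$ in $C^{1,\alpha}$. Decompose $\nu$ into its $\bg$-normal and $\bg$-tangential parts. Then \eqref{eq-jet} becomes a pair of conditions
\[
X-\bar X=a,\qquad \bn_{\bar\nu}(X-\bar X)=b\qquad\text{on }\Sigma,
\]
where $\|a\|_{C^{2,\alpha}}+\|b\|_{C^{1,\alpha}}\le C\delta$. Such data have an extension whose $C^{2,\alpha}$ norm is at most $C\delta$. Indeed, after a partition of unity it suffices to treat scalar functions on a half-space $\{(y,t)\mid t\ge0\}$. If $\theta$ is a compactly supported mollifier, the function
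\[
a(y)+t\int b(y-ts)\,\theta(s)\,ds
\]
has value $a$ and $t$-derivative $b$ at $t=0$. Each first derivative of its second term has the form $\int b(y-ts)\theta_1(s)\,ds$ with $\theta_1\in C_c^\infty$, and is therefore bounded in $C^{1,\alpha}$. This proves \eqref{eq-close}.

Next we compute $T_X$ on $\Sigma$. Let $v,w$ be tangent to $\Sigma$. By \eqref{eq-jet},
\[
\la\nabla_vX,w\ra=\varphi\,\II(v,w),\qquad \la\nabla_vX,\nu\ra=v(\varphi)=-\la\nabla_\nu X,v\ra,
\]
and $\la\nabla_\nu X,\nu\ra=\varphi H$. Hence $\Div X=2\varphi H$, and
\[
T_X(\nu,\nu)=0,\qquad T_X(\nu,v)=0,\qquad T_X(v,w)=2\varphi\,(H\gamma-\II)(v,w).
\]
Every principal curvature is at most $|\II|\le H$. Thus
\begin{equation}\label{eq-bdry-sign}
T_X\ge0\qquad\text{at every point of }\Sigma .
\end{equation}

Finally, let $D=T_X-(n-2)z\,\bg$. By \eqref{eq-close} and the bound on $g-\bg$, we have $|\bn D|\le C\delta$. By \eqref{eq-bdry-sign}, $D\ge0$ on $\Sigma$. Any point is joined to $\Sigma$ by a meridian of $\bg$-length $\arcsin z\le\frac\pi2z$. Integrating $\bn D$ along this meridian, against a $\bg$-parallel vector field, we get
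\[
D\ge-C\delta\,z\,\bg\qquad\text{on }\mS^n_+ .
\]
So $T_X\ge(n-2-C\delta)\,z\,\bg$. For small $\delta$ this implies \eqref{eq-goal}, and the proof is complete.
\end{proof}

\begin{remark}
The height function $z$ is also the weight used in the scalar curvature arguments of \cite{BrendleMarques, BMN}. The Ricci assumption allows us to replace it by the tensor weight $T_X$, which need not be a multiple of the metric.
\end{remark}

\section{Application to the boundary area}\label{sec-area}

Yuan \cite{Yuan} proved that a metric near $\gamma_0$ with $\cR\ge0$ has volume at most $|\mS^m|$. In our situation $\cR$ may change sign. We therefore need a form of this comparison that involves only one weighted integral of $\cR$. As in \cite{BrendleMarques, Yuan}, we expand the curvature to second order in a divergence free gauge.

Until the end of the proof of Proposition \ref{prop-intrinsic}, derivatives, norms and integrals without a specified measure refer to $\gamma_0$. We begin with a version of Ebin's slice theorem \cite{Ebin} in H\"older spaces.

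\begin{lemma}\label{lem-gauge}
Suppose $\|\gamma-\gamma_0\|_{C^{2,\alpha}}\le\e$ with $\e$ small. Then there is a diffeomorphism $\Phi$ of $\mS^m$, within $C\e$ of the identity in $C^{3,\alpha}$, such that $k=\Phi_*\gamma-\gamma_0$ satisfies
\[
\Div k=0,\qquad \|k\|_{C^{2,\alpha}}\le C\e .
\]
\end{lemma}

\begin{proof}
For a small tangent vector field $V$, let $\Phi_V(x)=(x+V(x))/|x+V(x)|$ and $\gamma_V=\Phi_V^*\gamma_0$. The map
\[
\mathcal N(V,\gamma)=\Div_{\gamma_V}\gamma
\]
is smooth from a neighborhood of $(0,\gamma_0)$ in $C^{3,\alpha}\times C^{2,\alpha}$ to the $1$-forms of class $C^{1,\alpha}$. Since $\mathcal N(V,\gamma_V)=0$, its derivative in $V$ at $(0,\gamma_0)$ is $V\mapsto-\Div\mathcal L_V\gamma_0$. This operator is elliptic and self-adjoint, and its kernel consists of the Killing fields. By the implicit function theorem, there is a $V$ with $\|V\|_{C^{3,\alpha}}\le C\e$ such that $\mathcal N(V,\gamma)=\gamma_0(K,\cdot)$ for some Killing field $K$ of $\gamma_0$.

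The field $\Phi_V^*K$ is Killing for $\gamma_V$. Integration by parts gives
\[
0=\int\gamma_0(K,\Phi_V^*K)\,d\sigma_{\gamma_V}\ge(1-C\e)\int|K|^2 ,
\]
where we used that all norms on the space of Killing fields are equivalent. Hence $K=0$, and we take $\Phi=\Phi_V$.
\end{proof}

\begin{prop}\label{prop-intrinsic}
Let $m\ge2$. Suppose $\gamma=\gamma_0+k$, where $\Div k=0$ and $\|k\|_{C^{2,\alpha}}\le\e$ with $\e$ small. Then there is a function $\varphi$ with $\|\varphi-1\|_{C^{2,\alpha}}\le C\e$ such that
\begin{equation}\label{eq-intrinsic}
2(m-1)\big(|\mS^m|-|\Sigma|_\gamma\big)\ \ge\ \int\varphi\,\cR\,d\sigma_\gamma+\frac18\|k\|^2_{W^{1,2}} .
\end{equation}
\end{prop}

\begin{proof}
Let $\tau=\tr k$. Since $\Div k=0$, the linearizations of the Ricci and scalar curvatures at $\gamma_0$ in the direction $k$ are (cf.\ \cite[Theorem 1.174]{Besse})
\begin{equation}\label{eq-linear}
\begin{split}
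\Ric'&=-\tfrac12\Delta k-\tfrac12\nabla^2\tau+mk-\tau\gamma_0,\\
R'&=-\Delta\tau-(m-1)\tau .
\end{split}
\end{equation}
To estimate remainders, write the curvature of $\gamma$ in terms of the difference of the connections of $\gamma$ and $\gamma_0$. This gives
\begin{equation}\label{eq-structure}
\cR\,d\sigma_\gamma=\Big[\Div\big(A(k)*\nabla k\big)+B(k)*\nabla k*\nabla k+c(k)\Big]d\sigma_{\gamma_0},
\end{equation}
where $A$, $B$, $c$ are smooth pointwise functions of $k$, $c(0)=0$, and $*$ denotes a contraction. One integration by parts then shows that, for any $C^1$ function $\psi$,
\begin{equation}\label{eq-tested}
\left|\int\psi\,\cR\,d\sigma_\gamma+\int\psi\,\big[\Delta\tau+(m-1)\tau\big]\right|\le C\|\psi\|_{C^1}\|k\|^2_{W^{1,2}} .
\end{equation}

Consider the functional
\[
\cF(\gamma)=\int\big[R_\gamma-(m-1)(m-2)\big]d\sigma_\gamma=\int\cR\,d\sigma_\gamma+2(m-1)|\Sigma|_\gamma .
\]
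Its gradient is $-\mathcal E$, where
\[
\mathcal E=\Ric_\gamma-\tfrac12\big[R_\gamma-(m-1)(m-2)\big]\gamma .
\]
At $\gamma_0$ we have $\mathcal E=0$ and $\mathcal E'=\Ric'-\frac12R'\gamma_0-(m-1)k$. The quadratic term in the Taylor expansion of $\cF$ is therefore $-\frac12\int\la\mathcal E',k\ra$. We compute it from \eqref{eq-linear}, noting that $\int\la\nabla^2\tau,k\ra=0$. The divergence in \eqref{eq-structure} integrates to zero, so the remainder is at most $C\|k\|_{C^0}\|k\|^2_{W^{1,2}}$. We obtain
\begin{equation}\label{eq-second}
\begin{split}
&\int\cR\,d\sigma_\gamma-2(m-1)\big(|\mS^m|-|\Sigma|_\gamma\big)\\
&\qquad=\int\Big[-\frac14|\nabla k|^2-\frac12|k|^2+\frac14|\nabla\tau|^2-\frac{m-3}4\tau^2\Big]+O\big(\e\|k\|^2_{W^{1,2}}\big).
\end{split}
\end{equation}

We now choose the weight so as to cancel the terms in $\tau$. The number $m-1$ lies strictly between the first two eigenvalues $0$ and $m$ of $-\Delta$. So there is a unique solution $w$ of
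\[
\Delta w+(m-1)w=\tfrac12\tau ,
\]
and $\|w\|_{C^{2,\alpha}}\le C\e$ by the Schauder estimates. Let $\psi=w-\frac14\tau$ and $\varphi=1+\psi$. Then $\|\psi\|_{C^{2,\alpha}}\le C\e$, and \eqref{eq-tested} gives
\begin{equation}\label{eq-psi}
\int\psi\,\cR\,d\sigma_\gamma=\int\Big[-\frac14|\nabla\tau|^2+\frac{m-1}4\tau^2-\frac12\tau^2\Big]+O\big(\e\|k\|^2_{W^{1,2}}\big).
\end{equation}
Adding \eqref{eq-second} and \eqref{eq-psi}, we arrive at
\[
\begin{split}
&\int\varphi\,\cR\,d\sigma_\gamma-2(m-1)\big(|\mS^m|-|\Sigma|_\gamma\big)\\
&\qquad=-\int\Big[\frac14|\nabla k|^2+\frac12|k|^2\Big]+O\big(\e\|k\|^2_{W^{1,2}}\big).
\end{split}
\]
For small $\e$, this implies \eqref{eq-intrinsic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quant}]
Let $\delta$ be the constant in Theorem \ref{thm-weighted}. Apply Lemma \ref{lem-gauge} to the induced metric $\gamma$, and then Proposition \ref{prop-intrinsic} to $\Phi_*\gamma$. Pull the resulting weight back by $\Phi$. This yields a function $\varphi$ on $\Sigma$ with $\|\varphi-1\|_{C^{2,\alpha}}\le C\e$ and
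\[
2(n-2)\big(|\mS^{n-1}|-|\Sigma|_g\big)\ge\int_\Sigma\varphi\,\cR\,d\sigma+\frac18\|\Phi_*\gamma-\gamma_0\|^2_{W^{1,2}} .
\]
Choose $\e$ so that $\e\le\delta$ and $C\e\le\delta$. Then \eqref{eq-weighted} applies to $\varphi$, and \eqref{eq-quant} follows after division by $2(n-2)$.
\end{proof}

For the equality case, we need the following result.

\begin{thm}[{\cite[Theorem 2]{HangWang}}]\label{thm-HW}
A compact, connected $n$-manifold with $\Ric\ge(n-1)g$, whose boundary is convex and isometric to $\mS^{n-1}$, is isometric to the round hemisphere.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $\II\ge0$, the conditions \eqref{eq-hyp} hold. The three terms on the right side of \eqref{eq-quant} are nonnegative, so $|\Sigma|_g\le|\mS^{n-1}|$. If equality holds, then $\Phi_*\gamma=\gamma_0$. Thus $\Sigma$ is isometric to $\mS^{n-1}$, and Theorem \ref{thm-HW} applies. The converse is clear.
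\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-open}]
By the case of Conjecture \ref{conj} proved in \cite[Section 4]{Wang}, either $|\partial\Omega|_{g_0}<|\mS^{n-1}|$, or $(\Omega,g_0)$ is isometric to the round hemisphere. In the first case, the strict inequality persists for nearby metrics. In the second case, we use Theorem \ref{thm-main}.
\end{proof}

\section{The first eigenvalue and mean convex boundaries}\label{sec-eigen}

The last term in \eqref{eq-quant} bounds $\Phi_*\gamma-\gamma_0$ only by the square root of the area deficit. To get the linear estimate \eqref{eq-eigen}, we use Theorem \ref{thm-weighted} again with other weights.

\begin{proof}[Proof of Theorem \ref{thm-eigen}]
Let $\cD=|\mS^{m}|-|\Sigma|_g$. We identify $\gamma$ with $\Phi_*\gamma=\gamma_0+k$ and keep the conventions of Section \ref{sec-area}. By \eqref{eq-quant} and \eqref{eq-second},
\begin{equation}\label{eq-kD}
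\|k\|^2_{W^{1,2}}\le C\cD,\qquad \int\cR\,d\sigma_\gamma\le C\cD .
\end{equation}
If $\|\psi\|_{C^{2,\alpha}}$ is below a fixed small constant, Theorem \ref{thm-weighted} applies to both weights $1\pm\psi$. It gives $|\int\psi\cR\,d\sigma_\gamma|\le\int\cR\,d\sigma_\gamma$. By scaling,
\begin{equation}\label{eq-dual}
\Big|\int\psi\,\cR\,d\sigma_\gamma\Big|\le C\cD\,\|\psi\|_{C^{2,\alpha}}
\end{equation}
for all $\psi\in C^{2,\alpha}$. The operator $\Delta+(m-1)$ is invertible on the span of the spherical harmonics of degrees $0$ and $2$. Hence \eqref{eq-tested}, \eqref{eq-kD} and \eqref{eq-dual} imply
\begin{equation}\label{eq-low}
\Big|\int\tau\,p\Big|\le C\cD\,\|p\|_{L^2}
\end{equation}
for every $p$ in this span.

Define the bilinear form
\[
Q(u,v)=\int\big[\la du,dv\ra_\gamma-m\,uv\big]d\sigma_\gamma .
\]
Let $u$ be a smooth function with $\int u=0$. Write $u=f+v$, where $f$ is a spherical harmonic of degree $1$ and $v$ is orthogonal to those of degrees $0$ and $1$. From $\Div k=0$ and $\nabla^2f=-f\gamma_0$, we have $\int k(\nabla f,\nabla f)=\int\tau f^2$. Therefore
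\[
Q(f,f)=\int\tau\Big[\frac12|\nabla f|^2-\frac{m+2}2f^2\Big]+O\big(\|k\|_{L^2}^2\|f\|_{L^2}^2\big).
\]
The bracket is an even polynomial of degree at most $2$. So \eqref{eq-kD} and \eqref{eq-low} give $Q(f,f)\ge-C\cD\|f\|^2_{L^2}$. When $k=0$, the form $Q$ vanishes on the pair $(f,v)$ and is coercive in $v$. For small $\e$ it follows that
\[
|Q(f,v)|\le C\|k\|_{L^2}\|f\|_{L^2}\|v\|_{W^{1,2}},\qquad Q(v,v)\ge C^{-1}\|v\|^2_{W^{1,2}} .
\]
Combining these three estimates with \eqref{eq-kD}, we get $Q(u,u)\ge-C\cD\|u\|^2_{L^2}$.

Let $\mathrm{Var}(u)=\min_{c\in\mathbb R}\int(u-c)^2d\sigma_\gamma$. Then $\mathrm{Var}(u)\le\int u^2d\sigma_\gamma$, and $\|u\|^2_{L^2}\le C\,\mathrm{Var}(u)$ because $\int u=0$. Consequently
\[
\int|du|_\gamma^2\,d\sigma_\gamma\ge(m-C\cD)\,\mathrm{Var}(u).
\]
Both sides are unchanged when a constant is added to $u$. This proves \eqref{eq-eigen}.
\end{proof}

We end by showing that mean convexity is not enough for the area bound.

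\begin{prop}\label{prop-example}
For each $n\ge3$, there are metrics $g_t$ on $\mS^n_+$ of constant curvature $1$, converging smoothly to $\bg$ as $t\to0^+$, such that $H>0$ and $|\Sigma|_{g_t}>|\mS^{n-1}|$.
\end{prop}

\begin{proof}
Let $p_s$ be the heat kernel of $\mS^m$. Fix $x_0\in\mS^m$ and put
\[
w=p_s(\cdot,x_0)+p_s(\cdot,-x_0)>0 .
\]
Since $w$ is even, there is an even solution $f$ of $-\Delta f-mf=w$. Let $N_\ell$ be the multiplicity of the eigenvalue $\mu_\ell=\ell(\ell+m-1)$. Then
\[
\int\big(|\nabla f|^2-mf^2\big)=\int fw=\frac4{|\mS^m|}\sum_{\ell\ \mathrm{even}}\frac{N_\ell\,e^{-2s\mu_\ell}}{\mu_\ell-m} .
\]
Only the term $\ell=0$ is negative. As $N_\ell$ is comparable to $\ell^{m-1}$ and $m\ge2$, the sum tends to $+\infty$ when $s\to0$. Fix $s$ for which it is positive.

Let $D_t\subset\mS^n$ be the domain obtained by moving the equator outward by the distance $tf$. The first and second variation formulas give
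\[
H=tw+O(t^2),\qquad |\partial D_t|=|\mS^m|+\frac{t^2}2\int\big(|\nabla f|^2-mf^2\big)+O(t^3).
\]
For small $t>0$, we therefore have $H>0$ and $|\partial D_t|>|\mS^m|$. We take $g_t$ to be the pullback of the round metric under diffeomorphisms $\mS^n_+\to D_t$ that converge smoothly to the identity.
\end{proof}

\end{document}
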